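\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\divH}{\operatorname{div}_H}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\emb}{\hookrightarrow}

\title[Primitive equations with stochastic wind stress]{A short proof of local well-posedness for the primitive equations with stochastic wind stress}
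\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local pathwise well-posedness theorem of Binz, Hieber, Hussein and Saal for the primitive equations with stochastic wind driven boundary conditions is given a short proof, in the same $L^q_t$-$H^{-1,p}_zL^p_{xy}$-setting and under weaker hypotheses. The convection term is arranged so that all horizontal derivatives fall on one factor. It is then controlled by H\"older's inequality, and one contraction yields the solution. Fractional product estimates, elliptic theory for the Neumann map and the theory of critical spaces are not needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=(0,1)^2$ and $h,T\in(0,\infty)$. In the layer $\cD=G\times(-h,0)$, the horizontal velocity $V$ and the surface pressure $P_s$ of a randomly forced ocean obey
\begin{equation}\label{eq:pe}
\left\{
\begin{aligned}
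\dd V+\big(V\cdot\nabla_HV+w(V)\partial_zV-\Delta V+\nabla_HP_s\big)\,\dd t&=H_f\,\dd W,\\
\divH\overline V&=0,\\
V(0)&=V_0 .
\end{aligned}\right.
\end{equation}
The subscript $H$ refers to the variables $(x,y)\in G$, the bar denotes the average in $z$, and $w(V)=-\int_{-h}^z\divH V$. The unknowns are periodic in $x$ and $y$, and the wind acts through
\begin{equation}\label{eq:bc}
\partial_zV=0\ \text{ at }z=-h,\qquad \partial_zV=b\,\partial_tW_b\ \text{ at }z=0 .
\end{equation}
Here $W$ and $W_b$ are cylindrical Wiener processes.

Binz, Hieber, Hussein and Saal \cite[Theorem 5.1]{BHHS24} showed that this problem has a unique local pathwise solution with ground space $H^{-1,p}_zL^p_{xy}$. Their argument builds a hydrostatic Neumann map from the Bogovski\u{\i} operator and abstract boundary theory. It then proves eight bilinear estimates in spaces of fractional vertical order, and modifies the proof of the theorem of Pr\"uss and Wilke \cite{PW17} on critical spaces. The purpose of this article is to obtain their theorem without these three steps.

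Our version is Theorem~\ref{thm:main}. It allows every $p>2$ in place of $p\in(3,4]$, as well as rougher initial values and wind stress. The statement printed in \cite{BHHS24} omits a summand $1/q$ from the time weight computed in its proof, and it has two index slips in the regularity of the boundary convolution. Remark~\ref{rem:compare} gives the exact comparison and shows that these corrections are necessary.

The strategy is as follows. First, even reflection in $z$ turns the hydrostatic Stokes operator into the Laplacian on a torus, and it turns \eqref{eq:bc} into a force concentrated on the plane $z=0$. The regularity of the stochastic convolution is read off from that of a Dirac mass on the circle.

Secondly, we write the convection term as $B(V,V)$, where
\[
B(a,u)=-\PP\big(a\cdot\nabla_Hu+a\divH u+\partial_z(w(u)a)\big)
\]
and $\PP$ is the hydrostatic Helmholtz projection. This is not the usual bilinear form: the horizontal transport velocity comes from $a$, but the vertical one comes from $u$. No horizontal derivative falls on $a$, and H\"older's inequality gives
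\[
\norm{B(a,u)}_{H^{-1,p}_zL^p_{xy}}\le C\norm{a}_{L^p_zL^\infty_{xy}}\norm{\nabla_Hu}_{L^p}.
\]
The right-hand side involves no vertical regularity at all. This suits the boundary noise, which has very little of it.

Thirdly, this estimate makes $B(a,\cdot)$ an operator of the same order as the Laplacian, so we treat the equation as a quasilinear one. We freeze the coefficient at a smooth field $a$ close to $V_0$. Then $B(a,\cdot)$ is of lower order, $B(V-a,\cdot)$ is small for a short time, and Banach's fixed point theorem applies. Besides classical multiplier and interpolation theory, we quote only deterministic and stochastic maximal regularity, both for the heat equation on a torus.

Wind driven boundary conditions for the primitive equations go back to Lions, Temam and Wang \cite{LTW93}. From \cite{BHHS24} we keep the ground space, the use of stochastic maximal regularity, and the notion of solution, which is modelled on Da Prato and Zabczyk \cite{DZ96}. We also keep the subtraction of the linear solution, as in Da Prato and Debussche \cite{DD02}. Writing Neumann noise as a boundary functional is a known device, see \cite{SV11,Zoe26}. Freezing the coefficient under maximal regularity is the method of Cl\'ement and Li \cite{CL93}. Anisotropic H\"older estimates for $w$ are standard, see e.g.\ \cite{HK16}. Splitting the data into a regular part and a part that is small in a horizontally bounded norm has been used for the deterministic equations in \cite{KPRZ14,LT17,GGHHK20}.

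Recently, Z\"ochling \cite{Zoe26} proved global well-posedness for finitely many Brownian motions with smooth, time-independent wind profiles, $H_f=0$ and $V_0\in L^2_zH^3_{xy}$. That result does not cover the data considered here, and its local part again rests on product estimates with opposite vertical orders. For the two-dimensional Navier--Stokes equations with boundary noise we refer to Agresti and Luongo \cite{AL23}.

Section~\ref{sec:form} moves the problem to the torus. Sections~\ref{sec:det} and~\ref{sec:sto} collect the linear facts, and Section~\ref{sec:main} contains the theorem and its proof. The appendix gives a counterexample for smaller time weights and is not used in the proof.

\section{Formulation on the torus}\label{sec:form}

Let $(\Omega,\mathcal A,P)$ carry a filtration $(\cF_t)$ satisfying the usual conditions. Let $W$ and $W_b$ be cylindrical Wiener processes for this filtration on a separable Hilbert space $\cH$. Adapted integrands are taken in their progressively measurable versions. The wind stress $b$, written $h_bg$ in \cite{BHHS24}, takes values in $\cH^2$. As there, it is periodic and has mean zero over $G$.

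We identify fields on $\cD$ with their even extensions in $z$ to
\[
\T:=\T^2\times(\R/2h\Z),\qquad \T^2:=\R^2/\Z^2 .
\]
Set $\PP v:=v-\overline v+\PP_2\overline v$, where $\PP_2$ is the Helmholtz projection on $\T^2$. This Fourier multiplier is a bounded projection on $L^p(\T)^2$ for $1<p<\infty$, and $\PP v=v$ means $\divH\overline v=0$. If $v$ is even and $\PP v=v$, then $w(v)$ is odd and $2h$-periodic, with $\partial_zw(v)=-\divH v$. Applying $\PP$ to \eqref{eq:pe} removes the pressure and puts on the right-hand side the term
\begin{equation}\label{eq:F}
F(V):=-\PP\big(\divH(V\otimes V)+\partial_z(w(V)V)\big).
\end{equation}
The sign of $F$ plays no role below.

Except in the appendix, we fix $p,q\in(2,\infty)$ and $\mu\le1$ with
\begin{equation}\label{eq:exp}
\gamma:=\mu-\frac1q>\max\Big\{\frac12+\frac1p,\ 1-\frac1p\Big\},\qquad\text{and set}\quad\sigma:=\frac{1+\mu}2 .
\end{equation}

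\section{Linear deterministic theory}\label{sec:det}

\subsection{Anisotropic spaces and the hydrostatic Stokes operator}
Put $J_z=(1-\partial_z^2)^{1/2}$, $J_H=(1-\Delta_H)^{1/2}$ and $J=(1-\Delta)^{1/2}$. For $s,m,\alpha\in\R$ let $X^{s,m}_\alpha$ be the space of even $\R^2$-valued distributions $v$ on $\T$ with $\PP v=v$ and
\[
\norm{v}_{X^{s,m}_\alpha}:=\norm{J^{2\alpha}J_z^sJ_H^mv}_{L^p(\T)}<\infty .
\]
Its $\cH^2$-valued version is $X^{s,m}_\alpha(\cH)$. We write
\[
X^{s,m}:=X^{s,m}_0,\qquad X^{s,m}_{\vartheta,r}:=(X^{s,m}_0,X^{s,m}_1)_{\vartheta,r},\qquad
X_\alpha:=X^{-1,0}_\alpha,\qquad X_{\vartheta,r}:=X^{-1,0}_{\vartheta,r}.
\]
By the Marcinkiewicz multiplier theorem, $J_z^iJ_H^jJ^{-2\alpha}$ is bounded on $L^p(\T)$ for real $i,j\ge0$ with $i+j\le2\alpha$. Hence
\begin{equation}\label{eq:emb}
X^{s,m}_{\vartheta,r}\emb X^{s,m}_\alpha\ \ (\alpha<\vartheta),\qquad
X^{s,m}_\alpha\emb X^{s+i,m+j}\ \ (i,j\ge0,\ i+j\le2\alpha),
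\end{equation}
where the first embedding is the usual one between real interpolation spaces and domains of fractional powers.

The hydrostatic Stokes operator in $X^{s,m}_\alpha$ is $A=-\Delta$, with domain $X^{s,m}_{\alpha+1}$. In the notation of \cite{BHHS24}, $X^{s,m}=X^{s,m}_{\overline\sigma,p}$ and $X^{s,m}_\alpha=D((A^{(s,m)}_p)^\alpha)$ for $\alpha\ge0$. In particular $X_0=X^{-1}_{\overline\sigma,p}$ and $X_1=D(A_p^{(-1)})$.

By Mikhlin's theorem, $1-\Delta$ has a bounded $H^\infty$-calculus of angle zero on $L^p(\T)^2$, and so on the invariant subspace $X^{0,0}$. The isometry $J^{2\alpha}J_z^sJ_H^m$ transfers this property to $1+A$ on every $X^{s,m}_\alpha$.

The non-linear argument takes place in the two spaces
\[
Y:=X^{0,1},\qquad K:=\{a\in L^p(\R/2h\Z;C(\T^2))^2\colon a\text{ is even in }z\}.
\]
The norm of $Y$ is equivalent to $\norm{u}_{L^p}+\norm{\nabla_Hu}_{L^p}$. Translations act continuously on $K$, so the smooth fields $e^{t\Delta}a$ converge to $a$ in $K$ as $t\to0$.

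\begin{lemma}[Embeddings]\label{lem:emb}
Fix $\beta\in(\frac12+\frac1p,\gamma)$. Then
\[
X_1\emb Y\emb K\qquad\text{and}\qquad X_{\gamma,q}\emb X_\beta\emb K\cap X^{-1,1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:emb} we have $X_1\emb X^{0,1}$ and $X_{\gamma,q}\emb X_\beta\emb X^{0,2\beta-1}\cap X^{-1,1}$. Sobolev's embedding on $\T^2$ gives $X^{0,m}\emb K$ for $m>2/p$, and both $1$ and $2\beta-1$ exceed $2/p$.
\end{proof}

\subsection{Maximal $L^q_t$-regularity}
We write $f\in L^q_\mu$ if $t^{1-\mu}f\in L^q$, and $H^{\theta,q}_\mu$ for the associated Bessel potential spaces. H\"older's inequality gives
\begin{equation}\label{eq:Lr}
L^q_\mu(0,T)\emb L^r(0,T)\qquad\text{if }1/r>1-\gamma .
\end{equation}
For $0<\tau\le T$ let
\[
\EE_\tau:=H^{1,q}_\mu(0,\tau;X_0)\cap L^q_\mu(0,\tau;X_1),\qquad
\YY_\tau:=C([0,\tau];K)\cap L^q_\mu(0,\tau;Y).
\]
The trace theorem states that $\EE_\tau\subset C([0,\tau];X_{\gamma,q})$, and we include the norm of the latter space in that of $\EE_\tau$. By Lemma~\ref{lem:emb} there is then $C_1$, independent of $\tau$, with
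\begin{equation}\label{eq:C1}
\norm{u}_{\YY_\tau}+\norm{u}_{C([0,\tau];X^{-1,1})}\le C_1\norm{u}_{\EE_\tau}.
\end{equation}

An operator on a UMD space with a bounded $H^\infty$-calculus of angle less than $\pi/2$ has weighted maximal regularity. For this fact and the trace theorem see \cite{PS04} and \cite[Sections 3.5 and 4.4]{PS16}. With $Sf(t):=\int_0^te^{-(t-t')A}f(t')\,\dd t'$ it reads as follows.

\begin{proposition}[Maximal regularity]\label{prop:mr}
There is $M$ such that for all $\tau\le T$, $u_0\in X_{\gamma,q}$ and $f\in L^q_\mu(0,\tau;X_0)$ the function $u=e^{-tA}u_0+Sf$ belongs to $\EE_\tau$, and
\[
\norm{u}_{\EE_\tau}\le M\big(\norm{u_0}_{X_{\gamma,q}}+\norm{f}_{L^q_\mu(0,\tau;X_0)}\big).
\]
\end{proposition}

The constant does not depend on $\tau$, since $f$ can be extended by zero to $(0,T)$.

\subsection{The hydrostatic Neumann map}
By definition, $\cN b$ is the mean-free, laterally periodic solution $u$ of
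\begin{equation}\label{eq:stat}
-\Delta u+\nabla_HP_s=0,\quad\divH\overline u=0\ \text{ in }\cD,\qquad\partial_zu|_{z=-h}=0,\quad\partial_zu|_{z=0}=b .
\end{equation}
Only $A\cN b$ enters the problem, and it is explicit. Let $\delta$ be the Dirac mass at $z=0$ on $\R/2h\Z$.

\begin{lemma}[The boundary force]\label{lem:N}
Let $s<1/p$ and let $b\in H^{1,p}(\T^2;\cH)^2$ have mean zero. Then $\cN b\in X^{s-1,1}_1(\cH)$, and
\[
A\cN b=2\PP(b\otimes\delta),\qquad\norm{A\cN b}_{X^{s-1,1}(\cH)}\le C\norm{b}_{H^{1,p}} .
\]
\end{lemma}

\begin{proof}
On the circle $H^{1-s,p'}$ embeds into the continuous functions, because $1-s>1/p'$. So $\delta\in H^{s-1,p}$, and
\[
\norm{\PP(b\otimes\delta)}_{X^{s-1,1}(\cH)}\le C\norm{J_Hb}_{L^p}\norm{J_z^{s-1}\delta}_{L^p}\le C\norm{b}_{H^{1,p}} .
\]
For the even extension of $u$, the boundary conditions in \eqref{eq:stat} say that $\partial_zu$ jumps by $-2b$ across $z=0$ and has no jump across $z=-h$. Thus the weak form of \eqref{eq:stat} is $-\Delta u+\nabla_HP_s=2b\otimes\delta$ on $\T$ with $\PP u=u$, that is, $-\Delta u=2\PP(b\otimes\delta)$. The right-hand side has mean zero. Hence there is exactly one mean-free solution, and it lies in $X^{s-1,1}_1(\cH)$.
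\end{proof}

\section{Linear stochastic theory}\label{sec:sto}

\subsection{Stochastic convolutions}
We use the theorem of van Neerven, Veraar and Weis \cite{NVW12} in the weighted form of \cite[Theorem 3.7, Propositions 2.10 and 3.10]{AV22}. It requires a ground space isomorphic to a closed subspace of $L^p$ with $p\ge2$, and an operator which after a shift has a bounded $H^\infty$-calculus of angle less than $\pi/2$. For the time exponent $2q>2$ it allows the weights $t^\kappa$ with $0\le\kappa<q-1$.

We take $\kappa=2q(1-\sigma)=q(1-\mu)$ and the ground space $X^{s,m}_{\alpha-1}$. The radonifying operators from $\cH$ into one of our spaces form its $\cH$-valued version, and the trace space is identified by reiteration. This gives the following statement.

\begin{proposition}[Stochastic maximal regularity]\label{prop:smr}
Let $s,m\in\R$, $\alpha\in\{\frac12,1\}$ and $\vartheta:=\alpha-1+\sigma-\frac1{2q}=\alpha-\frac{1-\gamma}2$. Let $\zeta\colon\Omega\to X^{s,m}_{\vartheta,2q}$ be strongly $\cF_0$-measurable, and let $\Psi$ be adapted with paths in $L^{2q}_\sigma(0,T;X^{s,m}_{\alpha-1/2}(\cH))$. Then
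\[
Z(t)=e^{-tA}\zeta+\int_0^te^{-(t-t')A}\Psi(t')\,\dd W(t')
\]
has an adapted version which solves $\dd Z+AZ\,\dd t=\Psi\,\dd W$ in $X^{s,m}_{\alpha-1}$, and almost surely
\[
Z\in H^{\theta,2q}_\sigma(0,T;X^{s,m}_{\alpha-\theta})\cap C([0,T];X^{s,m}_{\vartheta,2q})\qquad\text{for all }\theta\in[0,\tfrac12).
\]
\end{proposition}

The cited results assume finite $2q$-th moments. As usual, this assumption is removed by restricting to $\{\norm{\zeta}\le n\}$ and stopping when the norm of $\Psi$ reaches $n$.

\subsection{The interior and the boundary noise}
Assume that $Z_0$ is strongly $\cF_0$-measurable, that $H_f$ and $b$ are adapted, and that almost surely
\begin{equation}\label{eq:data}
\begin{gathered}
Z_0\in X_{\sigma-\frac1{2q},2q},\qquad H_f\in L^{2q}_\sigma(0,T;X_{1/2}(\cH)),\\
b\in L^{2q}_\sigma(0,T;H^{1,p}(\T^2;\cH)^2).
\end{gathered}
\end{equation}
Following \cite{BHHS24}, define
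\begin{align*}
Z_f(t)&:=e^{-tA}Z_0+\int_0^te^{-(t-t')A}H_f(t')\,\dd W(t'),\\
Z_b(t)&:=A\int_0^te^{-(t-t')A}\cN b(t')\,\dd W_b(t').
\end{align*}

\begin{proposition}[Paths of the linear solutions]\label{prop:Z}
The processes $Z_f$ and $Z_b$ are adapted. For $\theta\in[0,\frac12)$ and $s<1/p$, almost surely
\begin{align}
Z_f&\in H^{\theta,2q}_\sigma(0,T;X_{1-\theta})\cap C([0,T];X_{\sigma-\frac1{2q},2q}),\label{eq:Zf}\\
Z_b&\in H^{\theta,2q}_\sigma(0,T;X^{s-1,1}_{1/2-\theta})\cap C([0,T];X^{s-1,1}_{\gamma/2,2q}).\label{eq:Zb}
\end{align}
In particular, both have paths in $\YY_T$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:smr} with $\alpha=1$ gives \eqref{eq:Zf}. Since $L^{2q}_\sigma\emb L^q_\mu$ and $\sigma-\frac1{2q}=\frac{1+\gamma}2>\beta$, Lemma~\ref{lem:emb} shows that $Z_f\in\YY_T$.

By Lemma~\ref{lem:N} we may move $A$ under the integral defining $Z_b$. Proposition~\ref{prop:smr} with $\alpha=\frac12$ and $\Psi=2\PP(b\otimes\delta)$ then gives \eqref{eq:Zb}. By \eqref{eq:exp} we can choose $s\in(1-\gamma,1/p)$, and for this choice \eqref{eq:emb} yields
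\[
X^{s-1,1}_{\gamma/2,2q}\emb X^{s-1,1}_{(1-s)/2}\emb Y .
\]
Thus $Z_b\in C([0,T];Y)\subset\YY_T$.
\end{proof}

\section{Local pathwise well-posedness}\label{sec:main}

\subsection{Notion of solution and main result}
Let $\tau$ be a stopping time with $0<\tau\le T$. As in \cite{BHHS24}, we call $V$ a \emph{pathwise $z$-weak solution} of \eqref{eq:pe}, \eqref{eq:bc} on $[0,\tau]$ if $V_b:=V-Z_b$ is adapted, has paths in $L^q_\mu(0,\tau;X_1)\cap C([0,\tau];X_0)$, and satisfies in $X_0$
\[
\dd V_b+AV_b\,\dd t=F(V)\,\dd t+H_f\,\dd W,\qquad V_b(0)=V_0 .
\]
Such a $V$ lies in $L^q_\mu(0,\tau;Y)\subset L^2(0,\tau;Y)$. Hence $F(V)\in L^1(0,\tau;X_0)$ by Lemma~\ref{lem:B} below, and the equation makes sense.

Let $V_0=v_0+Z_0$. After subtracting the equation of $Z_f$, the remainder $v:=V-Z_f-Z_b$ has to solve, path by path, the deterministic problem $\partial_tv+Av=F(V)$, $v(0)=v_0$. Equivalently,
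\begin{equation}\label{eq:mild}
V=U+SF(V),\qquad\text{where }U:=e^{-tA}v_0+Z_f+Z_b .
\end{equation}

\begin{theorem}[Local $z$-weak pathwise well-posedness]\label{thm:main}
Let $p,q,\mu,\sigma$ be as in \eqref{eq:exp}, let $Z_0$, $H_f$ and $b$ be as in \eqref{eq:data}, and let $v_0\in X_{\mu-1/q,q}$. Then the following hold.
\begin{enumerate}
\item There is a stopping time $T^*$ with $0<T^*\le T$ almost surely such that \eqref{eq:pe}, \eqref{eq:bc} with $V_0=v_0+Z_0$ has a pathwise $z$-weak solution $V=v+Z_f+Z_b$ on $[0,T^*]$. Almost surely, $Z_f$ and $Z_b$ satisfy \eqref{eq:Zf} and \eqref{eq:Zb}, and
\[
v\in\EE_{T^*}=H^{1,q}_\mu(0,T^*;X_0)\cap L^q_\mu(0,T^*;X_1).
\]
\item The same $T^*$ serves for all initial values in a ball around $v_0$ in $X_{\mu-1/q,q}$. Almost surely, $v\in\EE_{T^*}$ is a Lipschitz function of the initial value on this ball.
\item Any two pathwise $z$-weak solutions with the same data agree almost surely on their common interval of existence.
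\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:compare}
Theorem 5.1 of \cite{BHHS24} concerns $p\in(3,4]$ and small $\varepsilon>0$. Its data satisfy \eqref{eq:data}, with a moment condition on $H_f$ and with the smaller space $W^{1+1/p+\varepsilon,p}$ in place of $H^{1,p}$. For $p\le4$, condition \eqref{eq:exp} reads $\gamma>\frac12+\frac1p$. Put
\[
\mu_0:=\frac58+\frac3{4p}+\frac{3\varepsilon}8>\frac12+\frac1p .
\]

(a) \emph{The time weight.} The proof in \cite{BHHS24} arrives in its last display at $\mu=\mu_0+1/q$. Then $\gamma=\mu_0$, so Theorem~\ref{thm:main} applies for every admissible $q$.

The printed statement has $\mu=\mu_0$ instead. For this weight, Theorem~\ref{thm:main} applies whenever $\frac1q<\frac18-\frac1{4p}+\frac{3\varepsilon}8$. Under the opposite strict inequality the printed statement is false, by Proposition~\ref{prop:sharp}. We do not decide the case of equality; for given $p$ and $q$ it does not occur once $\varepsilon$ is sufficiently small.

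(b) \emph{The regularity of $Z_b$.} Let $s=\frac12-\frac1p-\frac\varepsilon2\in(0,\frac1p)$ and $m=\frac2p+\varepsilon\le1$. Since $\frac\gamma2=\sigma-\frac1{2q}-\frac12$, assertion \eqref{eq:Zb} implies
\[
Z_b\in H^{\theta,q}_\sigma(0,T;X^{s-1,m}_{1/2-\theta})\cap C\big([0,T];X^{s-1,m}_{\sigma-\frac1{2q}-\frac12,2q}\big).
\]
The printed statement has $s$ in place of $s-1$, although its proof uses $s-1$, and it omits the $-\frac12$ in the interpolation index. By \eqref{eq:emb}, either change would force $Z_b(t)\in H^{1/2,2}_zL^2_{xy}$, which is false in general. Indeed, for $\cH=\R$ and $b=(\cos2\pi y,0)$, the $k$-th vertical Fourier coefficient of $Z_b(t)$, $t>0$, is Gaussian with variance comparable to $(1+k^2)^{-1}$. The $H^{1/2,2}_zL^2_{xy}$-norm therefore has infinite second moment, and by Fernique's theorem it is not almost surely finite.
\end{remark}

\subsection{Non-linear estimates}
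For $a\in K$ and $u\in Y$ set
\[
B(a,u):=-\PP\big(a\cdot\nabla_Hu+a\divH u+\partial_z(w(u)a)\big).
\]
The product rule in $x$ and $y$ gives $F(V)=B(V,V)$ for $V\in Y$.

\begin{lemma}[Estimate on the non-linearity]\label{lem:B}
For $a\in K$ and $u\in Y$,
\begin{align}
\norm{B(a,u)}_{X_0}&\le C\norm{a}_K\norm{u}_Y,\label{eq:B1}\\
\norm{B(a,u)}_{X_0}&\le C\norm{a}_{C^1}\norm{u}_{X^{-1,1}}\qquad\text{if }a\in C^1(\T)^2.\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
The three summands are even in $z$, and $\PP$ is bounded on $E:=H^{-1,p}_zL^p_{xy}$. So it suffices to estimate each summand in $E$. This space is the dual of $H^{1,p'}_zL^{p'}_{xy}$, which embeds into $L^\infty_zL^{p'}_{xy}$. By duality,
\begin{equation}\label{eq:dual}
\norm{f}_E\le C\norm{f}_{L^1_zL^p_{xy}},\qquad\norm{\partial_zf}_E\le C\norm{f}_{L^p},\qquad\norm{af}_E\le C\norm{a}_{C^1}\norm{f}_E .
\end{equation}
Since $p'\le p$, H\"older's inequality and the definition of $w$ give
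\begin{align*}
\big\||a||\nabla_Hu|\big\|_{L^1_zL^p_{xy}}&\le\norm{a}_{L^{p'}_zL^\infty_{xy}}\norm{\nabla_Hu}_{L^p}\le C\norm{a}_K\norm{u}_Y,\\
\norm{w(u)a}_{L^p}&\le\norm{a}_{L^p_zL^\infty_{xy}}\norm{w(u)}_{L^\infty_zL^p_{xy}}\le C\norm{a}_K\norm{u}_Y .
\end{align*}
With the first two inequalities in \eqref{eq:dual}, this proves \eqref{eq:B1}.

For \eqref{eq:B2}, the third inequality in \eqref{eq:dual} handles the first two summands, because $\norm{\nabla_Hu}_E\le C\norm{u}_{X^{-1,1}}$. For the last summand it is enough to show
\begin{equation}\label{eq:w}
\norm{w(u)}_{L^p}\le C\norm{u}_{X^{-1,1}} .
\end{equation}
Write a smooth function $\phi$ on $\T$ as its vertical mean plus $\partial_z\chi$, where $\norm{\chi}_{H^{1,p'}_zL^{p'}_{xy}}\le C\norm{\phi}_{L^{p'}}$. As $w(u)$ is odd, $\int_\T w(u)\phi=\int_\T\chi\divH u$, and \eqref{eq:w} follows.
\end{proof}

\begin{corollary}[Difference estimate]\label{cor:diff}
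There is $C_0$ with the following property. Let $0\le t_0<\tau\le T$ and $I=[t_0,\tau]$. Let $V,V'\in\YY_\tau$ be such that $d:=V-V'$ lies in $\EE_\tau$ and vanishes on $[0,t_0)$. Then for every even $a\in C^1(\T)^2$,
\[
\norm{SF(V)-SF(V')}_{\EE_\tau}\le C_0\Big[\norm{V-a}_{C(I;K)}+\norm{a}_{C^1}|I|^{1/q}+\norm{V'}_{L^q_\mu(I;Y)}\Big]\norm{d}_{\EE_\tau}.
\]
\end{corollary}

\begin{proof}
We have
\[
F(V)-F(V')=B(V-a,d)+B(a,d)+B(d,V'),
\]
and this vanishes outside $I$. Estimate the first and third terms in $L^q_\mu(I;X_0)$ by \eqref{eq:B1}. Estimate the second by \eqref{eq:B2} and $\norm{1}_{L^q_\mu(I)}\le T^{1-\mu}|I|^{1/q}$. Then apply \eqref{eq:C1} to $d$ and use Proposition~\ref{prop:mr}.
\end{proof}

\subsection{Local well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions on $Z_f$ and $Z_b$ are in Proposition~\ref{prop:Z}. Together with Proposition~\ref{prop:mr} and \eqref{eq:C1}, it shows that the process $U$ in \eqref{eq:mild} is adapted and has paths in $\YY_T$. By \eqref{eq:B1}, $F(U)\in L^q_\mu(0,T;X_0)$. Put $\eta:=1/(8C_0)$ and $R:=\eta/C_1$.

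\emph{Step 1: Existence and continuous dependence.}
Let $a:=e^{\Delta/n}V_0$, where $n$ is the least positive integer for which $\norm{V_0-e^{\Delta/n}V_0}_K\le\eta$. This field is smooth, even and $\cF_0$-measurable. The process
\[
\rho(t):=\norm{U-V_0}_{C([0,t];K)}+\norm{a}_{C^1}t^{1/q}+\norm{U}_{L^q_\mu(0,t;Y)}+4MC_1\norm{F(U)}_{L^q_\mu(0,t;X_0)}
\]
is adapted and continuous, and $\rho(0)=0$. Hence
\[
T^*:=\inf\{t\colon\rho(t)\ge\eta\}\wedge T
\]
is a positive stopping time with $\rho(T^*)\le\eta$.

Fix a path, and let $\norm{u_0}_{X_{\gamma,q}}\le R/(4M)$. On the closed ball of radius $R$ in $\EE_{T^*}$ consider
\[
\Phi(u):=e^{-tA}u_0+SF(U+u).
\]
Proposition~\ref{prop:mr} gives $\norm{\Phi(0)}_{\EE_{T^*}}\le R/4+R/4$. For $u,u'$ in the ball, apply Corollary~\ref{cor:diff} with $t_0=0$, $V=U+u$ and $V'=U+u'$. The bracket is at most
\[
\rho(T^*)+\norm{V_0-a}_K+2C_1R\le4\eta,
\]
so $\Phi$ has Lipschitz constant $\frac12$. Thus $\Phi$ maps the ball into itself and has a fixed point $u[u_0]$, and
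\[
\norm{u[u_0]-u[u_0']}_{\EE_{T^*}}\le2M\norm{u_0-u_0'}_{X_{\gamma,q}} .
\]
The function $V=U+u[u_0]$ solves \eqref{eq:mild} for the initial value $v_0+u_0$, and $v=e^{-tA}v_0+u[u_0]$ lies in $\EE_{T^*}$.

Finally, the iterates
\[
u^{(0)}=0,\qquad u^{(k+1)}=e^{-tA}u_0+S\big(1_{[0,T^*]}F(U+u^{(k)})\big)
\]
are adapted processes on $[0,T]$, by induction. On $[0,T^*]$ they converge to $u[u_0]$ path by path, so the solution is adapted. This proves (1) and (2).

\emph{Step 2: Every solution on $[0,\tau]$ satisfies $V-U\in\EE_\tau$.}
Fix a path, and choose $r$ with $1-\gamma<1/r<1-\beta$. Then $r>2$ and $t^{-\beta}\in L^{r'}(0,T)$. By \eqref{eq:Lr}, the functions
\[
f(t):=\norm{V(t)}_Y\qquad\text{and}\qquad\psi(t):=e^{-\lambda t}\norm{V(t)}_K,\quad\lambda>0,
\]
belong to $L^r(0,\tau)$. Since $X_\beta\emb K$, we have $\norm{e^{-tA}}_{X_0\to K}\le Ct^{-\beta}$. Hence \eqref{eq:mild} and \eqref{eq:B1} give, almost everywhere,
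\[
\psi\le c+Q\psi,\qquad\text{where } c:=\norm{U}_{C([0,T];K)},\quad Q\psi:=\ell*(f\psi),\quad\ell(t):=Ce^{-\lambda t}t^{-\beta}.
\]
By the inequalities of H\"older and Young, the positive operator $Q$ has norm at most $\norm{\ell}_{L^{r'}}\norm{f}_{L^r}$ on both $L^r(0,\tau)$ and $L^\infty(0,\tau)$. For large $\lambda$ this number is at most $\frac12$. Iteration then gives $\psi\le2c+Q^k\psi$ with $Q^k\psi\to0$ in $L^r$, so $\psi\le2c$.

Thus $V\in L^\infty(0,\tau;K)$. Now \eqref{eq:B1} gives $F(V)\in L^q_\mu(0,\tau;X_0)$, and Proposition~\ref{prop:mr} gives $V-U=SF(V)\in\EE_\tau$.

\emph{Step 3: Uniqueness.}
Let $V$ and $V'$ be solutions on $[0,\tau]$, and fix a path. By Step~2 both lie in $\YY_\tau$, and
\[
d:=V-V'=SF(V)-SF(V')\in\EE_\tau .
\]
Let $t_0$ be the largest time such that $d=0$ on $[0,t_0]$, and suppose $t_0<\tau$. Choose a smooth even field $a$ with $\norm{V(t_0)-a}_K\le\eta$. If $t_1>t_0$ is close enough to $t_0$, the bracket in Corollary~\ref{cor:diff} for $I=[t_0,t_1]$ is at most $4\eta$. Then $\norm{d}_{\EE_{t_1}}\le\frac12\norm{d}_{\EE_{t_1}}$, so $d=0$ on $[0,t_1]$. This contradicts the choice of $t_0$ and proves (3).
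\end{proof}

\appendix
\section{A counterexample for smaller time weights}

This appendix serves only to justify Remark~\ref{rem:compare}(a). We drop \eqref{eq:exp}, on which \eqref{eq:emb}, \eqref{eq:Lr}, \eqref{eq:w} and the trace theorem do not depend.

\begin{proposition}[Non-existence]\label{prop:sharp}
Let $p>3$, $\mu\le1$ and $\frac12<\gamma=\mu-\frac1q<\frac12+\frac1p$. There is $v_0\in X_{\gamma,q}$ such that the problem without noise,
\[
\partial_tv+Av=F(v),\qquad v(0)=v_0,
\]
has no solution in $\EE_\tau$ for any $\tau>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: A solution stays close to the heat flow.}
Let $v\in\EE_\tau$ be a solution and put $u:=e^{-tA}v_0$. Since $\gamma>\frac12$, both $v$ and $w(v)$ are bounded in $L^p$, by \eqref{eq:emb} and \eqref{eq:w}.

Fix $\alpha\in(\frac12+\frac3{2p},1)$ and $0<\nu<(1-\alpha)(1-\gamma)$. Then $X_\alpha\emb H^{2\alpha-1,p}(\T)^2\emb L^\infty$, and so $\norm{v}_{L^\infty}\le C\norm{v}_{X_0}^{1-\alpha}\norm{v}_{X_1}^\alpha$. By \eqref{eq:Lr}, $v\in L^r(0,\tau;L^\infty)$ for $1/r=1-\gamma-\nu<\frac12$. The divergence form \eqref{eq:F} now gives
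\begin{equation}\label{eq:close}
\norm{v(t)-u(t)}_{L^p}\le C\int_0^t(t-t')^{-1/2}\norm{v(t')}_{L^\infty}\,\dd t'\le Ct^{\gamma-1/2+\nu}.
\end{equation}
Here $C$ depends on $v$, but $\nu$ does not.

\emph{Step 2: The initial value.}
Put $\kappa:=1+\frac2p-2\gamma\in(0,1)$, and choose $\lambda$ with $\max\{\kappa/2,\kappa-2\nu\}<\lambda<\kappa$. Let $k_t$ be the heat kernel of $\R/\Z$. With $L$ running through $2,4,8,\dots$ and $e_1=(1,0)$, set
\[
v_0:=\sum_LL^{\lambda-2}k_{L^{-2}}(x)\,k_{L^{-2}}(y)\cos(\pi Lz/h)\,e_1 .
\]
The $L$-th term has vertical mean zero, and its norm in $X_j$ is at most $CL^{\lambda-2/p-1+2j}$ for $j=0,1$. Its norm in $X_{\gamma,q}$ is therefore at most $CL^{\lambda-\kappa}$, so $v_0\in X_{\gamma,q}$. Moreover,
\[
u=\sum_Lu_L\cos(\pi Lz/h)\,e_1,\qquad u_L:=L^{\lambda-2}e^{-\pi^2L^2t/h^2}k_{t+L^{-2}}(x)\,k_{t+L^{-2}}(y),
\]
with $\norm{u_L}_{L^\infty}\le CL^\lambda$ and $\norm{u_L}_{L^2}\le CL^{\lambda-1}$.

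\emph{Step 3: The contradiction.}
Suppose that $v\in\EE_\tau$ solves the problem for this $v_0$. Let $N$ be a large power of $2$, let $0<t<N^{-2}$, and put $\Sigma:=(0,1/N)^2\times(-h,h)$. The bounds on $u_L$, and \eqref{eq:close} with H\"older's inequality, give uniformly in $t$
\begin{align*}
\norm{u}_{L^2(\Sigma)}&\le C\sum_LL^\lambda\min\{N^{-1},L^{-1}\}\le CN^{\lambda-1},\\
\norm{v-u}_{L^2(\Sigma)}&\le CN^{\kappa-2\nu-1}=o(N^{\lambda-1}).
\end{align*}
Take a non-zero $\chi\in C_c^\infty((0,1)^2)$ with $\chi\ge0$, and set
\[
\chi_N:=\chi(Nx,Ny),\qquad\phi:=(\partial_y\chi_N,-\partial_x\chi_N).
\]
Then $\PP\phi=\phi$ and $\partial_z\phi=0$. Also $|\nabla_H\phi|\le CN^2$ and $\norm{\phi}_{L^{p'}}\le CN^{2/p-1}$. By the orthogonality of the cosines, for almost every such $t$,
\[
\langle F(v),\phi\rangle=\int_\Sigma v\otimes v:\nabla_H\phi
=h\sum_L\int_{\T^2}\chi_N\,\partial_x\partial_y(u_L^2)+o(N^{2\lambda}).
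\]
Every term of the sum is non-negative, because $k_t$ is positive and decreasing on $(0,\frac12)$.

As $N\to\infty$, the functions $N^{-1}k_{\vartheta N^{-2}}(\cdot/N)$ converge in $C^1([0,1])$ to the heat kernel of $\R$ at time $\vartheta$, uniformly for $\vartheta\in[1,2]$. Hence $\partial_x\partial_y(u_N^2)\ge cN^{2\lambda+2}$ on the support of $\chi_N$, and the term $L=N$ is at least $cN^{2\lambda}$.

It follows that $\norm{F(v(t))}_{X_0}\ge cN^{2\lambda+1-2/p}$ for almost every $t<N^{-2}$. Therefore
\[
\norm{F(v)}_{L^q_\mu(0,\tau;X_0)}\ge cN^{2\lambda+1-2/p}N^{2\gamma-2}=cN^{2\lambda-\kappa}\longrightarrow\infty .
\]
This contradicts $F(v)=\partial_tv+Av\in L^q_\mu(0,\tau;X_0)$.
\end{proof}

\end{document}
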